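\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\ep{\varepsilon}
\newcommand\tW{\widetilde W}
\newcommand\ulin{u^{\mathrm{lin}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Defocusing wave equations with super-linear white noise]{Global solutions of defocusing stochastic wave equations with a super-linear diffusion coefficient and space-time white noise}
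\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the wave equation driven by space-time white noise
$$
u_{tt}=u_{xx}-|u|^{p-1}u+\sigma(u)\dot W,\qquad (t,x)\in(0,\infty)\times\bR,
$$
has a unique global solution for every $p>1$ and every locally Lipschitz $\sigma$ with $|\sigma(u)|\le K(1+|u|)^{1+\lambda}$, $0\le\lambda<\lambda_p$. The number $\lambda_p$ is positive and explicit, and $\lambda_p\ge (p-1)/64$ for $p\geq 2$. All moments are finite, and for bounded regular data they grow at most polynomially in time. Since the noise produces infinite energy, we work instead with the potential energy on a characteristic line. This is a semimartingale when the line is moved parallel to itself, and we show that most of its It\^o correction is radiated away.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic wave equations describe strings and fields under random forces. Their solvability has been studied for Lipschitz coefficients \cite{CN,Wa}, for slightly super-linear coefficients \cite{HT,MS,Mu97}, and for polynomial restoring forces \cite{CF,Chow,MM,On}. This article concerns the global existence, uniqueness, and moments of a solution to
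\begin{equation}\label{eq}
u_{tt}=u_{xx}-f(u)+b(u)+\sigma(u)\dot W,\quad (t,x)\in(0,\infty)\times\bR;\qquad (u,u_t)(0,\cdot)=(u_0,u_1),
\end{equation}
where $\dot W$ is a space-time white noise. The model case is the defocusing power $f(u)=|u|^{p-1}u$, $p>1$, with $b=0$ and $\sigma(u)=|u|^{1+\lambda}$, $\lambda\geq0$.

Two lines of research lead to this problem. The first makes no use of the sign of the drift. Mueller \cite{Mu97} proved global existence for $f=b=0$ when $\sigma$ grows like $|u|(\log|u|)^a$ with $a<1/2$. Millet and Sanz-Sol\'e \cite{MS} allowed a drift of order $|u|(\log |u|)^{\delta}$ with $2a<\delta<2$, and Huang and Tao \cite{HT} recently treated logarithmic corrections in dimension three. A polynomial drift of the focusing sign causes explosion \cite{FN}. Mueller and Richards \cite{MR} asked whether a power $\sigma(u)=|u|^{1+\lambda}$ can cause explosion by itself.

The second line uses the defocusing sign through the energy. Chow \cite{Chow} and Ondrej\'at \cite{On} obtained global solutions when the spatial covariance of the noise is bounded, so that the energy is finite. White noise makes the energy infinite at once. For rough noise one can subtract the stochastic convolution and estimate the energy of the remainder. This was done by Millet and Morien \cite{MM} in the plane and by Cerrai and Freidlin \cite{CF} for a damped equation on an interval. These arguments require $p\le3$ and do not reach diffusion coefficients of linear growth. For $\sigma(u)=u$ and almost white noise on the circle, Chapouto, Li, and Oh \cite{CLO} recently developed a pathwise local theory.

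Thus the following basic question has, as far as we know, remained open: does the defocusing equation with multiplicative white noise have a global solution? We are not aware of an answer even for $u_{tt}=u_{xx}-u^3+u\dot W$. We answer the question on the line, in three steps.

First, the solution is global for every $p>1$ and every $\sigma$ of linear growth. This holds for a large class of potentials; see Theorem \ref{thm:lin}.

Second, the solution is still global when $\sigma$ grows like $|u|^{1+\lambda}$ with $\lambda<\lambda_p$; see Theorem \ref{thm:super}. For instance $\lambda_3=1/8$ and $\lambda_5=1/4$, and $\lambda_p$ grows linearly in $p$. Hence any polynomial growth of the noise is compensated by a sufficiently strong restoring force, although that force is conservative and the equation has no damping.

Third, all moments grow at most polynomially in time. For $f=0$ and $\sigma(u)=u$ they grow exponentially \cite{CJKS}, so the defocusing term removes this form of intermittency.

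Let us describe the method and its antecedents. We pass to characteristic coordinates, as in \cite{CN,Wa}, and treat one of them as time, as in Dirac's front form of dynamics \cite{Di}. The noise then has finite trace, and It\^o's formula applies to the potential energy $\Phi$ on a characteristic line. Without noise this gives the classical flux identity. For $\sigma$ of linear growth the It\^o correction is of order $\Phi$, which proves the first result. For super-linear $\sigma$ we stop $\Phi$ at a high level and so obtain an $L_r$-bound on the diffusion coefficient. The total mass is used in this way for parabolic equations in \cite{Mu91}, \cite[Section 8.4]{Kr}, and \cite{CH}. The It\^o correction is now too large, and the main point is to show that most of it leaves the characteristic line as radiation. We do this by linearizing around the unforced equation on suitable random intervals. For large $p$ we also need an interaction functional of the type of Glimm \cite{Gl} and Bony \cite{Bo}, together with a virial identity. Lindblad and Tao \cite{LT} used such an identity to exclude concentration for the deterministic equation.

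Section \ref{sec:pre} introduces solutions, characteristic coordinates, and the functional $\Phi$. The results are stated in Section \ref{sec:main}. Sections \ref{sec:lin} and \ref{sec:super} contain the proofs for linear and super-linear growth, respectively.

We use the following notation. We write $I:=[0,1]$, $w(y):=2-y$, and $\jb{u}:=1+|u|$. The norm of $L_r(I)$ is $\|\cdot\|_r$. For $a=(s,y)$ and $a'=(s',y')$, the relation $a'\le a$ is understood coordinatewise, and $[a',a]:=[s',s]\times[y',y]$. The letter $N$ denotes a constant that may change from line to line, and $N_k$ may depend in addition on $k$. BDG stands for the Burkholder--Davis--Gundy inequality.

\section{Preliminaries}\label{sec:pre}

Throughout, $f,b,\sigma$ are locally Lipschitz, and $u_0\in H^1_{loc}(\bR)$, $u_1\in L_{2,loc}(\bR)$ are nonrandom. We may assume that the white noise $W$ is defined on all of $\bR^2$. All filtrations satisfy the usual conditions.

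\subsection{Solutions and truncation}

For $t\geq0$ let $\cC(t,x):=\{(t',x'):0\le t'\le t,\ |x'-x|\le t-t'\}$. We call such a set a cone. For $t\in\bR$ put
$$
\ulin(t,x):=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}u_1(x')\,dx'.
$$

\begin{defn}
A \emph{solution} of \eqref{eq} is a continuous adapted random field $u$ on $[0,\infty)\times\bR$ such that, for each $(t,x)$, almost surely
$$
u(t,x)=\ulin(t,x)+\frac12\iint_{\cC(t,x)}\big(b(u)-f(u)\big)+\frac12\iint_{\cC(t,x)}\sigma(u)\,dW .
$$
The last term is a localized Walsh integral. The solution is \emph{causal} if each $u(t,x)$ is measurable with respect to the completed $\sigma$-field generated by $W$ on $\cC(t,x)$.
\end{defn}

\begin{lem}\label{lem:loc}
\begin{enumerate}[(i)]
\item Equation \eqref{eq} has at most one solution. If $f,b,\sigma$ are bounded and Lipschitz, it has a causal solution.
\item Let $u^{(n)}$ be causal solutions for locally Lipschitz coefficients that agree with $f,b,\sigma$ on $[-n,n]$. Suppose that $\bP(\sup_{\cC}|u^{(n)}|\geq n)\to0$ for every cone $\cC$. Then \eqref{eq} has a causal solution $u$, and $u=u^{(n)}$ in $\cC$ almost surely on $\{\sup_{\cC}|u^{(n)}|<n\}$.
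\end{enumerate}
\end{lem}

\begin{proof}
Existence in (i) follows from Picard iteration \cite{CN,Wa}, and every iterate is causal.

Let $u,u'$ solve two equations whose coefficients agree on $[-n,n]$. Let $\tau$ be the first time at which $|u|\vee|u'|\geq n$ somewhere in $\cC$. Apply It\^o's isometry and Gronwall's inequality to $\sup_{x:(t,x)\in\cC}\bE[1_{t<\tau}|u-u'|^2(t,x)]$. This gives $u=u'$ in $\cC\cap\{t<\tau\}$. By continuity, $u=u'$ in $\cC$ almost surely on $\{\sup_\cC|u|<n\}$. Uniqueness follows. In (ii) it also follows that, almost surely, the sequence $u^{(n)}$ is eventually constant on each cone. Its limit is a solution by the local property of stochastic integrals.
\end{proof}

By the \emph{truncation} of a function at level $n$ we mean its composition with $u\mapsto(-n)\vee u\wedge n$.

\subsection{Characteristic coordinates}

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. We extend a solution to $t<0$ by $u:=\chi(t)\ulin$ and set
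$$
\beta:=b(u)\quad(t\geq0),\qquad \beta:=\chi''\ulin+2\chi'\ulin_t+f(\chi \ulin)\quad(t<0).
$$
On $\{t<0\}$ the function $\beta$ is nonrandom and square integrable on bounded sets. Given $t_0\ge0$, $x_0\in\bR$, and $T>0$, put $\ell:=t_0+1$ and
$$
\Pi(s,y):=\big(t_0-\ell(2-s/T-y),\ x_0+\ell(s/T-y)\big),\qquad (s,y)\in[0,T]\times I.
$$
The image of $\Pi$ is a characteristic square containing $\cC(t_0,x_0)$. Its two lower sides lie in $\{t\le-1\}$. The formula $\tW(E):=\ell^{-1}\sqrt{T/2}\;W(\Pi(E))$ defines a white noise on $[0,T]\times I$. Let $\cG_s$ be the filtration generated by $\tW$ on $[0,s]\times I$.

\begin{lem}\label{lem:null}
Let $\sigma$ be bounded, let $u$ be a causal solution, and let $A>0$. Then $U:=A^{-1}u\circ\Pi$ is $\cG_s$-adapted, and for $a\in[0,T]\times I$,
\begin{equation}\label{null}
U(a)=\frac{\ell^2}{AT}\iint_{[0,a]}\big(\beta\circ\Pi-f(AU)\big)+\frac{\ell}{A\sqrt{2T}}\iint_{[0,a]}\big(1_{t\geq0}\,\sigma(u)\big)\circ\Pi\;d\tW .
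\end{equation}
\end{lem}

\begin{proof}
We have $(\partial_t^2-\partial_x^2)(\chi \ulin)=\chi''\ulin+2\chi'\ulin_t$, and $\chi\ulin$ vanishes for $t\le-1$. Hence
$$
u(\Pi(a))=\frac12\iint_{\Pi([0,a])}(\beta-f(u))+\frac12\iint_{\Pi([0,a])}1_{t\geq0}\,\sigma(u)\,dW .
$$
The Jacobian of $\Pi$ has absolute value $2\ell^2/T$, and $U$ is adapted by causality. It remains to identify the stochastic integrals in the two filtrations. Divide $[0,a]$ into small rectangles $E$, and on each $\Pi(E)$ replace $\sigma(u)$ by its value $\sigma_E$ at the lowest vertex. The new integrand is predictable for both filtrations, and both integrals of it equal $\sum_E\sigma_E W(\Pi(E)\cap\{t\geq0\})$. Since $\sigma(u)$ is bounded and continuous, It\^o's isometry allows us to pass to the limit.
\end{proof}

\subsection{The potential energy on a characteristic line}

Let $f=F'$ with $F\in C^2$ and $F\geq0$. For $v\in C(I)$ define
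\begin{gather*}
\Phi(v):=\int_IwF(v)\,dy,\qquad G_v(y):=\int_0^yf(v)\,dy',\qquad D(v):=\tfrac12G_v(1)^2+\tfrac12\|G_v\|_2^2,\\
\Psi_v(y):=\int_y^1wf(v)\,dy'=G_v(1)-w(y)G_v(y)+\int_y^1G_v\,dy'.
\end{gather*}
Integration by parts gives $\int_Iwf(v)G_v\,dy=D(v)$. Also,
\begin{equation}\label{Psi}
\|\Psi_v\|_\infty\le4\|G_v\|_\infty,\qquad\|\Psi_v\|_2\le5\sqrt{D(v)}.
\end{equation}

Let $B,g$ be progressively measurable and almost surely square integrable on bounded sets. Let $U$ be a continuous adapted solution of
\begin{equation}\label{G}
U(a)=Z(a)-\iint_{[0,a]}f(U),\qquad Z(a):=\iint_{[0,a]}B+\iint_{[0,a]}g\,d\tW.
\end{equation}
For fixed $y$ the process $s\mapsto U(s,y)$ is a semimartingale, and It\^o's formula gives
\begin{equation}\label{ito1}
dF(U)=-\partial_y\big(\tfrac12G_U^2\big)\,ds+f(U)\,dZ+\tfrac12f'(U)\Big(\int_0^yg^2dy'\Big)ds .
\end{equation}
Multiply by $w$ and use the stochastic Fubini theorem to get
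\begin{equation}\label{ito2}
d\Phi(U)=\Big(-D(U)+\int_I\Psi_UB\,dy+\frac12\int_Iwf'(U)\int_0^yg^2dy'dy\Big)ds+\int_I\Psi_Ug\,\tW(ds,dy).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{The case of linear growth}

\begin{assumption}\label{ass:lin}
We have $f=F'$ with $F\in C^2$ and $F\geq0$. There are $K>0$ and $\alpha\in(0,1]$ such that
$$
f'\le K(1+F)^\alpha,\quad f^2\le K(1+F)^{1+\alpha},\quad\sigma^2\le K(1+F)^{1-\alpha},\quad b^2\le K(1+F).
$$
\end{assumption}

\begin{thm}\label{thm:lin}
Under Assumption \ref{ass:lin}, equation \eqref{eq} has a unique solution. It is causal, and $\bE\sup_\cC|u|^k<\infty$ for every cone $\cC$ and every $k\geq1$.
\end{thm}

The proof is given in Section \ref{sec:lin}.

\begin{example}
For $f(u)=|u|^{p-1}u$ with $p>1$, take $\alpha=(p-1)/(p+1)$. Then all $b$ and $\sigma$ of linear growth are allowed. The choice $\alpha=1$ covers the sinh-Gordon equation $f(u)=\sinh u$ with bounded $\sigma$.
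\end{example}

\subsection{The super-linear case}

\begin{assumption}[$p$]\label{ass:p}
The function $f\in C^1$ is nondecreasing and $f(0)=0$. With $F(u):=\int_0^uf$ and $\nu:=1\wedge(p-1)$, there is $K>0$ such that for all $u,v\in\bR$,
\begin{gather}
f'(0)\le K,\qquad|f'(u)-f'(v)|\le K(1+|u|+|v|)^{p-1-\nu}|u-v|^\nu,\label{f1}\\
|u|^{p+1}\le K(1+F(u)),\qquad uf(u)\geq pF(u)-K.\label{f2}
\end{gather}
\end{assumption}

\begin{defn}
For $p>1$ we define $q$ and $\lambda_p:=\dfrac{p-1}{4(q+1)}$ by the following table.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
&1<p\le2&2\le p\le5&5\le p\le29&p\geq29\\\hline
q&\frac{p+1}{p-1}&3&\frac{p+1}2&15\\
\lambda_p&\frac{(p-1)^2}{8p}&\frac{p-1}{16}&\frac{p-1}{2p+6}&\frac{p-1}{64}
\end{array}
$$
\end{defn}

\begin{thm}\label{thm:super}
Let $p>1$ and $0\le\lambda<\lambda_p$. Suppose that Assumption \ref{ass:p}$(p)$ holds and that
\begin{equation}\label{growth}
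|b(u)|+|\sigma(u)|\le K\jb{u}^{1+\lambda}.
\end{equation}
Then equation \eqref{eq} has a unique solution, and $\bE\sup_\cC|u|^k<\infty$ for every cone $\cC$ and every $k\geq1$.

If in addition $u_0$, $u_0'$, and $u_1$ are bounded, then there is $\mu=\mu(p,\lambda)$ such that
\begin{equation}\label{poly}
\bE\sup_{\cC(t,x)}|u|^k\le N_k(1+t)^{\mu k}\qquad\text{for all }t\geq0,\ x\in\bR,\ k\geq1,
\end{equation}
where $N_k$ does not depend on $(t,x)$.
\end{thm}

The proof is given in Section \ref{sec:super}. Since $|u|^{p-1}u$ satisfies Assumption \ref{ass:p}$(p)$, we have the following consequence.

\begin{corollary}
Let $|\sigma(u)|\le K\jb{u}^\gamma$ for some $\gamma\geq1$. Then $u_{tt}=u_{xx}-|u|^{p-1}u+\sigma(u)\dot W$ has a unique global solution whenever $p\geq2$ and $p>64\gamma-63$.
\end{corollary}

\begin{example}
Theorem \ref{thm:super} covers every polynomial $f$ of odd degree $p\geq3$ with positive leading coefficient, such as $u^3-u$. Indeed, $f(u)-f(0)+cu$ satisfies Assumption \ref{ass:p}$(p)$ for large $c$, and the affine difference can be put into $b$.
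\end{example}

\begin{example}
Let $u_0=1$, $u_1=0$, $b=0$, and $\sigma(u)=u$. If $f=0$, It\^o's isometry gives $\bE u(t,x)^2=\cosh(t/\sqrt2)$. If $f(u)=c|u|^{p-1}u$ with any $c>0$ and $p>1$, then \eqref{poly} gives $\limsup_{t\to\infty}t^{-1}\log\bE|u(t,x)|^k\le0$ for every $k$.
\end{example}

\begin{rem}
We do not claim that $\lambda_p$ is optimal. Formally, a solution of size $A$ behaves like a Klein--Gordon field of mass $A^{(p-1)/2}$, whose variance grows at rate $\sigma(A)^2A^{-(p-1)/2}$. This heuristic suggests the threshold $(p-1)/4$, which has the same order in $p$ as $\lambda_p$ for $p\geq2$. Our proofs also use that characteristics never return, so they do not cover a circle or an interval.
\end{rem}

\section{Proof for the case of linear growth}\label{sec:lin}

\begin{proof}[\bf Proof of Theorem \ref{thm:lin}]
Let $u^{(n)}$ be the solution with $f,b,\sigma$ truncated at level $n$. Fix $(t_0,x_0)$ and apply Lemma \ref{lem:null} to $u^{(n)}$ with $A=1$ and $T=\ell^2$. Put
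$$
\tau:=T\wedge\inf\{s:\|U(s)\|_\infty\geq n\}.
$$
For large $n$ and $s\le\tau$, the field $U$ satisfies \eqref{G} with
$$
g^2\le K(1+F(U))^{1-\alpha},\qquad B^2\le K(1+F(U))+B_0^2 .
$$
Here $B_0\in L_2([0,T]\times I)$ is nonrandom. Neither $B_0$ nor the constants below depend on $n$.

Let $X:=1+\Phi(U)$. By Jensen's inequality and \eqref{Psi},
$$
\int_Iwf'(U)\int_0^yg^2dy'dy\le NX^\alpha X^{1-\alpha},\qquad\|\Psi_Ug\|_2^2\le NX^{1+\alpha}X^{1-\alpha},
$$
and $\int_I\Psi_UB\,dy\le D(U)+N\|B\|_2^2$. Hence, by \eqref{ito2}, the drift of $X^k$ is at most $N_k(1+\|B_0(s)\|_2^2)X^k$. Gronwall's inequality gives
\begin{equation}\label{Xk}
\sup_{s\le T}\bE X(s\wedge\tau)^k\le N_k.
\end{equation}

Put $\mathcal M(s,y):=\int_0^{s\wedge\tau}\!\int_0^yg\,d\tW$. H\"older's inequality gives $|\int_y^{y'}g^2|\le NX^{1-\alpha}|y-y'|^\alpha$. Thus BDG and \eqref{Xk} yield
$$
\|\mathcal M(s,y)-\mathcal M(s',y')\|_{L_k(\Omega)}\le N_k\big(|s-s'|^{1/2}+|y-y'|^{\alpha/2}\big),
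$$
and Kolmogorov's criterion gives $\bE\sup|\mathcal M|^k\le N_k$. Since $|f|\le N(1+F)$, equation \eqref{G} shows that
$$
\sup_{s\le\tau}\|U(s)\|_\infty\le\sup|\mathcal M|+N\int_0^\tau\big(X+\|B_0\|_2\big)ds .
$$
Therefore $\bE\sup_{s\le\tau}\|U(s)\|_\infty^k\le N_k$, and in particular $\bP(\sup_{\cC(t_0,x_0)}|u^{(n)}|\geq n)\le N_kn^{-k}$. Lemma \ref{lem:loc} and Fatou's lemma finish the proof.
\end{proof}

\section{Proof for the super-linear case}\label{sec:super}

After rescaling, Theorem \ref{thm:super} reduces to the following statement about small noise. Formula \eqref{ito2} alone keeps $\Phi$ small for times $o(\ep^{-2})$. The theorem extends this by a power of $1/\ep$.

\begin{thm}\label{thm:key}
Suppose that Assumption \ref{ass:p}$(p)$ holds. Let $0<\theta<\frac1{2(q+1)}$ and $r>2$, with $r\geq20$ if $p>29$. Let $T\geq1$ and $\ep^2:=T^{\theta-1}$. Let $U$ be a continuous adapted solution of \eqref{G} on $[0,\infty)\times I$ such that, almost surely,
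\begin{equation}\label{hyp}
\sup_s\Phi(U(s))\le1,\qquad\sup_s\|g(s)\|_r\le\ep,\qquad\|B\|_{L_2([0,\infty)\times I)}\le\ep .
\end{equation}
Put $\Omega_*:=\{\sup_y\int_0^TF(U(s,y))\,ds\le T\}$. Then for every $k\geq1$,
$$
\bP\Big(\Omega_*\cap\Big\{\sup_{s\le T}\Phi(U(s))\geq2^{-p-1}\Big\}\Big)\le N_kT^{-k},
$$
where $N_k$ depends only on $k,p,K,\theta,r$.
\end{thm}

The proof takes five lemmas. Lemmas \ref{lem:slow} and \ref{lem:riemann} describe the unforced equation and its linearization on an interval of length $h$. Lemmas \ref{lem:noise} and \ref{lem:step} show that, up to a martingale, the noise adds only about $\ep^2\sqrt h$ to $\Phi$ on such an interval, instead of $\ep^2h$. Lemma \ref{lem:inter} is used to count the intervals when $p>29$.

Until Theorem \ref{thm:key} is proved, constants depend only on $p,K,\theta,r$, and we may assume that $T$ is large. An event is \emph{very likely} if its complement has probability at most $N_kT^{-k}$ for every $k$. We set
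\begin{equation}\label{HL}
H:=T^{\frac1{q+1}},\qquad L:=T^{\frac14\left(\frac1{2(q+1)}-\theta\right)},\qquad\text{so that}\qquad\ep^2=L^{-4}H^{-q-1/2}.
\end{equation}
By \eqref{f1} we have $0\le f'(u)\le N\jb u^{p-1}$ and $|f(u)|\le N\jb u^p$. Together with \eqref{f2}, this gives
\begin{equation}\label{apriori}
\|v\|_{p+1}+\|f(v)\|_{\frac{p+1}p}+\|f'(v)\|_{\frac{p+1}{p-1}}+\|G_v\|_\infty\le N\qquad\text{if }\Phi(v)\le1.
\end{equation}
It follows that $\Phi(v)$ and $\int_I\jb v^p|G_v|\,dy$ are Lipschitz functions of $v$ on $\{\Phi\le1\}$, for the supremum norm, with constant $N$.

Fix $v\in C(I)$ with $\Phi(v)\le1$. Let $\bar u$ solve the ordinary differential equation $\bar u_s=-G_{\bar u}$, $\bar u(0)=v$, in $C(I)$. We call this the \emph{unforced equation}. As in \eqref{ito2},
\begin{equation}\label{flux}
\Phi(\bar u(h))=\Phi(v)-\Delta(h),\qquad\Delta(h):=\int_0^hD(\bar u(s))\,ds .
\end{equation}
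By \eqref{apriori}, $\bar u$ is therefore global. Write $G:=G_{\bar u}$, $V:=f'(\bar u)$, and $V_0:=f'(v)$. Define
$$
\Xi(h):=h^q\Delta(h)\quad\text{if }p\le29,\qquad\Xi(h):=h\int_0^h\!\!\int_I\jb{\bar u}^p|G|\,dy\,ds\quad\text{if }p>29 .
$$
For a constant $c_0\in(0,1)$, to be fixed in the next lemma, let
$$
h=h(v):=\max\{h'\in[0,H]:\Xi(h')\le c_0\},\qquad\Delta:=\Delta(h),\qquad Q:=[0,h]\times I .
$$
The function $\Xi$ is nondecreasing in $h'$ and continuous in $(v,h')$. Hence $h(v)$ is measurable, and $\Xi(h)=c_0$ if $h<H$. Since $\Xi(h')\le Nh'^2$ for $h'\le1$, we have $h\geq h_0$ for some $h_0=h_0(p,K,c_0)>0$.

\begin{lem}\label{lem:slow}
One can fix $c_0=c_0(p,K)$ so that the following hold.
\begin{enumerate}[(i)]
\item $\int_I\sup_{s\le h}|V-V_0|\,dy\le\frac1{4h}$.
\item If $p\geq2$, then $\iint_Q\jb{\bar u}^{p-2}|G|\le N/h$ and $\int_I\sup_{s\le h}\jb{\bar u}^{p-2}dy\le N$.
\item $\int_0^h\|G\|_\infty^2\,ds+h\Delta\le N$.
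\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{apriori}, $|G(s,y)-G(s,y')|\le N|y-y'|^{1/(p+1)}$, and $G(s,0)=0$. So $|G|\geq\|G\|_\infty/2$ on an interval of length $\|G\|_\infty^{p+1}/N$. With $D=D(\bar u(s))$, this gives
\begin{equation}\label{interp}
\|G\|_\infty\le ND^{1/(p+3)}.
\end{equation}

Let $\Theta$ be the left side of (i). If $p\le2$, then $|V-V_0|\le K(\int_0^h|G|\,ds)^{p-1}$, and Jensen's inequality gives
$$
h\Theta\le Nh(h\Delta)^{\frac{p-1}2}=N(h^q\Delta)^{\frac{p-1}2}.
$$
If $p\geq2$, then $|V_s|\le N\jb{\bar u}^{p-2}|G|$. Thus $\Theta\le NJ$, where $J:=\iint_Q\jb{\bar u}^{p-2}|G|$. For $p>29$ we have $hJ\le c_0$ by definition. For $2\le p\le29$ we have
$$
\int_I\jb{\bar u}^{p-2}|G|\,dy\le N\|G\|_{\frac{p+1}3}\le ND^{\frac2{q+1}}.
$$
The last step is clear if $p\le5$. If $p>5$, it follows from \eqref{interp} and $\|G\|_{(p+1)/3}\le\|G\|_2^{6/(p+1)}\|G\|_\infty^{(p-5)/(p+1)}$, which give the exponent $\frac4{p+3}=\frac2{q+1}$. H\"older's inequality in $s$ now yields $hJ\le N(h^q\Delta)^{2/(q+1)}$. None of these constants depends on $c_0$. Hence (i) holds for small $c_0$, and so does the first bound in (ii). The second bound in (ii) follows from $h\geq h_0$ and
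$$
\sup_{s\le h}\jb{\bar u}^{p-1}\le\jb v^{p-1}+(p-1)\int_0^h\jb{\bar u}^{p-2}|G|\,ds.
$$

We turn to (iii). If $p\le29$, then \eqref{interp} gives $\int_0^h\|G\|_\infty^2ds\le N(h^{(p+1)/2}\Delta)^{2/(p+3)}$. The claim follows because $q\geq(p+1)/2\ge1$ and $h\geq h_0$. If $p>29$, use $D\le\|G\|_\infty^2\le2\int_I|f(\bar u)G|\,dy$ and $\Xi(h)\le c_0$.
\end{proof}

For $a'\le a$ in $Q$, let $R(a;a')$ be the Riemann function of the linearized equation:
\begin{equation}\label{riem}
R(a;a')=1-\iint_{[a',a]}V\,R(\cdot\,;a').
\end{equation}
Set $R(a;a'):=0$ for other pairs. Since $V$ is bounded, \eqref{riem} is uniquely solved by iteration. For $\varrho\in L_2(Q)$, the function $\cR\varrho(a):=\iint_Q R(a;a')\varrho(a')\,da'$ is the unique continuous solution of $e(a)=\iint_{[0,a]}(\varrho-Ve)$. We also put
$$
\Lambda(e):=\int_Iw\,f(\bar u(h,y))\,e(h,y)\,dy,\qquad\psi(a'):=\Lambda(R(\cdot\,;a')),\qquad\|\varrho\|_*:=\int_I\Big(\int_0^h\varrho^2ds\Big)^{1/2}dy .
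$$

\begin{lem}\label{lem:riemann}
\begin{enumerate}[(i)]
\item $|R|\le2$, and $\int_IV(s,y)R(s,y;s',y')^2dy\le N(s-s')^{-1/2}$ for $s>s'$.
\item $|\Lambda(\cR\varrho)|\le N\sqrt\Delta\,\|\varrho\|_*+2\iint_Q|G\varrho|$.
\item $\int_0^h\|\psi(s',\cdot)\|_\infty^2\,ds'\le N\sqrt h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $m(y):=\int_0^yV_0$, so that $m$ is nondecreasing and $m(1)\le N$. If $V$ is replaced by $V_0$, iteration of \eqref{riem} gives the power series of the Bessel function $J_0$:
$$
R_0(s,y;s',y')=J_0\Big(2\sqrt{(s-s')(m(y)-m(y'))}\Big).
$$
We have $|J_0(x)|\le1$ and $J_0(x)^2\le N/x$ for $x>0$. Substituting $m(y)$ for $y$, we get $\int_IV_0R_0^2\,dy\le N(s-s')^{-1/2}$. Moreover,
$$
R(a;a')=R_0(a;a')-\iint_QR_0(a;a'')\,(V-V_0)(a'')\,R(a'';a')\,da'' .
$$
By Lemma \ref{lem:slow}(i), $\sup|R|\le1+\frac14\sup|R|$, so $|R|\le2$. Minkowski's inequality then gives
$$
\Big(\int_IV_0R^2dy\Big)^{1/2}\le N(s-s')^{-1/4}+\frac Nh\int_{s'}^s(s-s'')^{-1/4}ds''\le N(s-s')^{-1/4}.
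$$
Finally, $\int_I|V-V_0|R^2dy\le1/h\le N(s-s')^{-1/2}$, because $h\geq h_0$.

(ii) Suppose that $e_{sy}+Ve=\varrho$ in $[s',h]\times[y',1]$ and $e_s(\cdot,y')=0$. Since $\partial_sf(\bar u)=-VG$ and $f(\bar u)=G_y$, we have $\partial_s(f(\bar u)e)=\partial_y(Ge_s)-G\varrho$. Therefore
\begin{equation}\label{linflux}
\frac d{ds}\int_{y'}^1wf(\bar u)e\,dy=G(s,1)e_s(s,1)+\int_{y'}^1Ge_s\,dy-\int_{y'}^1wG\varrho\,dy .
\end{equation}
Now let $e=\cR\varrho$ and $\mathfrak m:=\sup_y\|e_s(\cdot,y)\|_{L_2(0,h)}<\infty$. Then $\|e(\cdot,y)\|_{L_2(0,h)}\le h\mathfrak m$. Multiply $e_{sy}+V_0e=\varrho-(V-V_0)e$ by $e_s$ and integrate over $[0,h]\times[0,y]$. The term containing $V_0ee_s$ is nonnegative. By Lemma \ref{lem:slow}(i) we get $\frac12\mathfrak m^2\le\mathfrak m\|\varrho\|_*+\frac14\mathfrak m^2$, that is, $\mathfrak m\le4\|\varrho\|_*$. It remains to integrate \eqref{linflux} with $s'=y'=0$ and to use the Cauchy--Schwarz inequality.

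(iii) Apply \eqref{linflux} to $e=R(\cdot\,;s',y')$ and $\varrho=0$. Here $e(s',\cdot)=1$ on $[y',1]$, and $|e_s|\le\int_IV|e|\,dy\le N(s-s')^{-1/4}$ by (i). Thus
$$
|\psi(s',y')|\le|\Psi_{\bar u(s')}(y')|+N\int_{s'}^h(s-s')^{-1/4}\sqrt{D(\bar u(s))}\,ds\le4\|G(s')\|_\infty+Nh^{1/4}\sqrt\Delta .
$$
Now use Lemma \ref{lem:slow}(iii) and $h\geq h_0$.
\end{proof}

We return to the process $U$ of Theorem \ref{thm:key}. Define
$$
s_0:=0,\qquad h_j:=h(U(s_j)),\qquad s_{j+1}:=s_j+h_j,\qquad M:=\lceil2H^q\rceil .
$$
The $s_j$ are bounded stopping times. We attach the index $j$ to the objects constructed above from $v=U(s_j)$. They are $\cG_{s_j}$-measurable, so we may define, for $a\in Q_j$,
$$
z_j(a):=\iint_{Q_j}R_j(a;s',y')\,g(s_j+s',y')\,\tW(s_j+ds',dy'),\qquad X_j:=\Lambda_j(z_j).
$$

\begin{lem}\label{lem:noise}
The fields $z_j$ have continuous versions. It is very likely that, for all $j<M$,
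\begin{equation}\label{good}
\sup_{Q_j}|z_j|\le L\ep\sqrt{h_j},\qquad\int_I(V_jz_j^2)(h_j,y)\,dy\le L^2\ep^2\sqrt{H},\qquad\Big|\sum_{i\le j}X_i\Big|\le L^{-1}.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $j$. Let $a=(s,y)$ and $\tilde a=(\tilde s,\tilde y)$. If $a'\le a$ and $a'\le\tilde a$, then \eqref{riem} and \eqref{apriori} give
$$
|R(a;a')-R(\tilde a;a')|\le N\big(|s-\tilde s|+h|y-\tilde y|^{\frac2{p+1}}\big).
$$
The integral of $g(s_j+\cdot,\cdot)^2$ over the symmetric difference of $[0,a]$ and $[0,\tilde a]$ is at most $\ep^2(|s-\tilde s|+h|y-\tilde y|^{1-2/r})$. Consider the field $\hat z(s,y):=z(hs,y)/(\ep\sqrt h)$ on $I^2$, which vanishes at the origin. By BDG there is $\gamma=\gamma(p,r)>0$ such that, for every $\vartheta\in(0,1]$,
$$
\|\hat z(a)-\hat z(\tilde a)\|_{L_k(\Omega)}\le N_k\min\{1,H|a-\tilde a|^\gamma\}\le N_kH^\vartheta|a-\tilde a|^{\gamma\vartheta}.
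$$
Choose $\vartheta$, independently of $T$, so that $H^\vartheta=L^{1/2}$. Kolmogorov's criterion gives continuity and $\|\sup|\hat z|\|_{L_k(\Omega)}\le N_kL^{1/2}$.

Next, BDG for $L_2(I)$-valued martingales and Lemma \ref{lem:riemann}(i) give
$$
\Big\|\int_I(Vz^2)(h,y)\,dy\Big\|_{L_k(\Omega)}\le N_k\ep^2\int_0^Hs^{-1/2}ds\le N_k\ep^2\sqrt H .
$$

Finally, by the stochastic Fubini theorem, $X_j$ is the stochastic integral of $\psi_j(s-s_j,y)g(s,y)$ over $(s_j,s_{j+1}]\times I$. So the partial sums of the $X_j$ are values of one continuous martingale. By Lemma \ref{lem:riemann}(iii) and \eqref{HL}, its quadratic variation at time $s_M$ is at most $NM\ep^2\sqrt H\le NL^{-4}$.

Since $L$ is a positive power of $T$ and $M\le3T$, the lemma follows from BDG and Chebyshev's inequality with large $k$.
\end{proof}

\begin{lem}\label{lem:step}
Let $T$ be large. On the event \eqref{good}, for all $j<M$,
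\begin{gather}
\sup_{Q_j}|U(s_j+\cdot,\cdot)-\bar u_j|\le4L^{-1}H^{1/4-q/2},\label{close}\\
\Phi(U(s_{j+1}))\le\Phi(U(s_j))-\tfrac12\Delta_j+X_j+NL^2\ep^2\sqrt H .\label{step}
\end{gather}
\end{lem}

\begin{proof}
We drop the index $j$ and shift $s_j$ to $0$. Put $\zeta:=U-\bar u$ and $S:=f(\bar u+\zeta)-f(\bar u)-V\zeta$. By \eqref{riem} and the stochastic Fubini theorem, $z(a)=\iint_{[0,a]}g\,d\tW-\iint_{[0,a]}Vz$. Comparing with \eqref{G}, we get
$$
\zeta=z+e,\qquad e:=\cR\varrho,\qquad\varrho:=B-S .
$$
Let $Y:=4L\ep\sqrt h$. By \eqref{HL}, $Y\le4L^{-1}H^{1/4-q/2}\le1$. Since $\nu q\geq2+\nu$ for every $p>1$, we also have
\begin{equation}\label{hY}
hY^\nu\le4L^{-\nu}\le1,\qquad\text{and hence}\qquad\sqrt h\,Y^{1+\nu}\le4L\ep,\qquad Y^{2+\nu}\le16L^2\ep^2 .
\end{equation}

Up to the first time at which $\|\zeta(s)\|_\infty=Y$, condition \eqref{f1} gives
\begin{equation}\label{S}
|S|\le N\jb{\bar u}^{p-1-\nu}Y^{1+\nu},\qquad\text{where }p-1-\nu=(p-2)\vee0 .
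\end{equation}
Up to that time, \eqref{good}, \eqref{hyp}, and $|R|\le2$ yield
$$
|\zeta|\le L\ep\sqrt h+2\ep\sqrt h+NhY^{1+\nu}\le\big(\tfrac34+NL^{-\nu}\big)Y<Y .
$$
By continuity, $|\zeta|<Y$ and \eqref{S} hold on all of $Q$. This proves \eqref{close}.

By \eqref{S}, \eqref{hY}, and Lemma \ref{lem:slow}(ii), we have $\|\varrho\|_*\le\ep+N\sqrt h\,Y^{1+\nu}\le NL\ep$. Also $\iint_Q|GB|\le\ep\sqrt{2\Delta}$, and
$$
\iint_Q|GS|\le
\begin{cases}
N\sqrt{h\Delta}\,Y^{1+\nu}\le NL\ep\sqrt\Delta,&p\le2,\\
NY^2/h\le NL^2\ep^2,&p\geq2 .
\end{cases}
$$
Lemma \ref{lem:riemann}(ii) and Young's inequality therefore give $|\Lambda(e)|\le\frac12\Delta+NL^2\ep^2$. By Lemma \ref{lem:riemann}(i) and the inequalities of Minkowski and Cauchy--Schwarz,
$$
\Big(\int_I(Ve^2)(h,y)\,dy\Big)^{1/2}\le N\int_0^h(h-s)^{-1/4}\|\varrho(s)\|_1\,ds\le Nh^{1/4}\|\varrho\|_*\le NH^{1/4}L\ep .
$$
Finally, Taylor's formula and \eqref{f1} give
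$$
\Phi(U(h))\le\Phi(\bar u(h))+\Lambda(z)+\Lambda(e)+2\int_I\big(Vz^2+Ve^2\big)(h,y)\,dy+NY^{2+\nu}.
$$
Inserting \eqref{flux}, \eqref{good}, \eqref{hY}, and the two bounds on $e$ proves \eqref{step}.
\end{proof}

\begin{lem}\label{lem:inter}
Let $p>29$. There is a very likely event on whose intersection with $\Omega_*$ we have
$$
\int_0^T\!\!\int_I\jb U^p|G_U|\,dy\,ds\le NT^{13/15}.
$$
\end{lem}

\begin{proof}
In this proof $G:=G_U$ and $D:=D(U)$. Since $q=15$, we have $\ep^2T\le T^{1/32}$. By \eqref{apriori}, the martingale in \eqref{ito2} has quadratic variation at most $N\ep^2T$ at time $T$. The terms containing $B$ and $g^2$ contribute at most $N(\ep\sqrt T+\ep^2T)$. So it is very likely that
\begin{equation}\label{Dint}
\int_0^TD\,ds\le NT^{1/32}.
\end{equation}

\emph{Step 1. A balance law in the other characteristic direction.}
By \eqref{hyp}, $r\geq20$, and BDG,
$$
\Big\|\sup_{s\le T}|Z(s,y)-Z(s,y')|\Big\|_{L_k(\Omega)}\le N_kT^{1/64}|y-y'|^{9/20}.
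$$
By Kolmogorov's criterion, it is very likely that $|Z(s,y)-Z(s,y')|\le T^{1/25}|y-y'|^{11/25}$ for all $s\le T$ and $y,y'\in I$. Let $\tau$ be the minimum of $T$ and the infimum of those $s$ for which
$$
\sup_{|y-y'|\le1/T}|Z(s,y)-Z(s,y')|>T^{-2/5}\qquad\text{or}\qquad\sup_y\int_0^sF(U(s',y))\,ds'>T .
$$
Then $\tau$ is a stopping time, and $\tau=T$ on the intersection of $\Omega_*$ with a very likely event. From now on $s\le\tau$.

Extend $Z$ by zero to $y<0$ and define
$$
\hat Z(s,y):=T\int_{y-1/T}^yZ(s,y')\,dy',\qquad\hat U:=U-Z+\hat Z,\qquad\eta(s,y):=\int_0^sf(U(s',y))\,ds' .
$$
Then $\hat U(s,0)=0$ and $\hat U_y=\hat Z_y-\eta$. Since $|f|\le N(1+F)$, the definition of $\tau$ gives
$$
|\hat U-U|\le T^{-2/5},\qquad|\hat Z_y|\le T^{3/5},\qquad|\eta|\le NT .
$$
In particular $\|\hat U\|_\infty^{p+2}\le N\int_I|\hat U|^{p+1}|\hat U_y|\,dy\le NT$, so that $\|\hat U\|_\infty\le NT^{1/30}$. Direct differentiation shows that
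\begin{equation}\label{other}
\partial_s\big(\tfrac12\eta^2\big)=-\partial_yF(\hat U)+E,\qquad E:=\hat Z_yf(\hat U)+\eta\big(f(U)-f(\hat U)\big),\qquad\|E\|_1\le NT^{3/5}.
\end{equation}
Since $F\geq0$ and $F(\hat U(s,0))=0$, integrating \eqref{other} gives $\|\eta(s)\|_2^2\le NT^{8/5}$.

\emph{Step 2. The interaction functional.}
Let $\phi$ be a smooth, even, compactly supported probability density with $\phi\geq1/4$ on $[-1,1]$. Put $\delta:=T^{-23/30}$ and $\phi_\delta:=\delta^{-1}\phi(\cdot/\delta)$. For a function $\xi$ on $I$, write $[\xi]:=\phi_\delta*(\xi1_I)$, which is a function on $\bR$. Let $\Gamma(x):=\int_{-\infty}^x\phi_\delta*\phi_\delta\in[0,1]$ and
$$
\mathcal I(s):=\frac12\int_I\!\int_I\Gamma(y'-y)\,F(U(s,y))\,\eta(s,y')^2\,dy\,dy'\geq0 .
$$
We have $\mathcal I(0)=0$ and $d\mathcal I=\int_I\omega\,dF(U)\,dy+\int_I\omega^*\partial_s(\frac12\eta^2)\,dy'\,ds$, where
\begin{align*}
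\omega(y)&:=\frac12\int_I\Gamma(y'-y)\eta(y')^2dy'\in[0,NT^{8/5}],\\
\omega^*(y')&:=\int_I\Gamma(y'-y)F(U(y))\,dy\in[0,1].
\end{align*}
Insert \eqref{ito1} and \eqref{other}, and integrate by parts. The boundary terms vanish at $0$ and are nonpositive at $1$. Hence
$$
-\int_I\omega\,\partial_y\big(\tfrac12G^2\big)\le-\frac14\int_\bR[\eta^2][G^2],\qquad-\int_I\omega^*\partial_yF(\hat U)\le\int_\bR[F(U)][F(\hat U)] .
$$
Up to time $\tau$, the terms containing $B$, $g^2$, and $E$ contribute at most $NT^{8/5}(\ep\sqrt T+\ep^2T+1)$. The martingale part has quadratic variation at most $NT^{16/5}\ep^2T$. So it is very likely that
\begin{equation}\label{inter}
\int_0^\tau\!\!\int_\bR\Big(\tfrac14[\eta^2][G^2]-[F(U)][F(\hat U)]\Big)\le NT^{8/5+1/32}.
\end{equation}

\emph{Step 3. The virial identity.}
Since $f(U)=G_y$, integration by parts gives $[\hat Uf(U)]=[\eta G]+\mathcal E$, where
$$
\mathcal E:=\phi_\delta(\cdot-1)\,(\hat UG)(s,1)+\phi_\delta'*(\hat UG1_I)-[\hat Z_yG].
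$$
By Young's convolution inequality,
$$
\int_\bR\mathcal E^2\le N\big(\delta^{-2}T^{1/15}+T^{6/5}\big)D\le NT^{8/5}D .
$$
By \eqref{f2}, $\jb u^p=o(F(u))$ as $|u|\to\infty$, at a rate depending only on $p$ and $K$. Since $|\hat U-U|\le1$ and $p>29$, the second inequality in \eqref{f2} gives $\hat Uf(U)\geq8F(U)-N$. Similarly, $F(\hat U)\le2F(U)+N$. Using $[\eta G]^2\le[\eta^2][G^2]$, we obtain
$$
64[F(U)]^2\le3\big([\eta^2][G^2]+\mathcal E^2+N[1]^2\big),\qquad[F(U)][F(\hat U)]\le3[F(U)]^2+N[1]^2 .
$$
So the integrand in \eqref{inter} is at least $2[F(U)]^2-\mathcal E^2-N[1]^2$. By \eqref{Dint} and $\int_\bR[1]^2\le1$,
\begin{equation}\label{F2}
\int_0^\tau\!\!\int_\bR[F(U)]^2\le NT^{8/5+1/32}.
\end{equation}

\emph{Step 4. Conclusion.}
Divide $I$ into intervals $I_i$ of length between $\delta/2$ and $\delta$, and put $m_i:=\int_{I_i}\jb U^pdy$. For every $x\in I_i$ we have $m_i\le N\delta(1+[F(U)](x))$. Hence $\sum_im_i^2\le N\delta(1+\int_\bR[F(U)]^2)$. Also $\sup_{I_i}|G|\le Nm_i+N\delta^{-1/2}\|G\|_{L_2(I_i)}$. Therefore
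$$
\int_I\jb U^p|G|\,dy\le\sum_im_i\sup_{I_i}|G|\le N\delta\Big(1+\int_\bR[F(U)]^2\Big)+N\delta^{-1}D .
$$
By \eqref{Dint} and \eqref{F2}, the integral of the right side over $[0,\tau]$ is at most $NT^{5/6+1/32}\le NT^{13/15}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:key}]
Let $T$ be large. We work on the intersection of $\Omega_*$ with the very likely events of Lemma \ref{lem:noise} and, if $p>29$, of Lemma \ref{lem:inter}. By \eqref{HL}, $ML^2\ep^2\sqrt H\le3L^{-2}$. Summing \eqref{step} therefore gives
\begin{equation}\label{sum}
\Phi(U(s_i))+\frac12\sum_{j<i}\Delta_j\le NL^{-1},\qquad i\le M .
\end{equation}
By \eqref{flux} and \eqref{close}, $\Phi(U(s))\le NL^{-1}<2^{-p-1}$ for all $s\le s_M$. It remains to show that $s_M\geq T$.

Suppose that $s_M<T$. Then fewer than $T/H=H^q$ of the indices $j<M$ have $h_j=H$. So at least $H^q$ of them have $h_j<H$, and for these $\Xi_j(h_j)=c_0$.

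If $p\le29$, each such index has $\Delta_j\geq c_0H^{-q}$. Hence $\sum_{j<M}\Delta_j\geq c_0$, which contradicts \eqref{sum}.

If $p>29$, then $H=T^{1/16}$, and each such index has $\iint_{Q_j}\jb{\bar u_j}^p|G_j|\geq c_0/H$. By \eqref{close}, the Lipschitz property stated after \eqref{apriori}, and Lemma \ref{lem:inter},
$$
c_0T^{7/8}=c_0H^{14}\le\sum_{j<M}\iint_{Q_j}\jb{\bar u_j}^p|G_j|\le\int_0^T\!\!\int_I\jb U^p|G_U|+NTH^{-7}\le NT^{13/15}.
$$
This is impossible for large $T$, because $13/15<7/8$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:super}]
Truncate $b$ and $\sigma$ at level $n$, and leave $f$ unchanged. The truncations still satisfy \eqref{growth}. By Theorem \ref{thm:lin} with $\alpha=1$, the resulting equation has a causal solution $u^{(n)}$. Fix $\theta$ and $r$ with
$$
\frac{2\lambda}{p-1}<\theta<\frac1{2(q+1)},\qquad r:=\frac{p+1}{1+\lambda}>2 .
$$
If $p>29$, then $1+\lambda<(p+63)/64\le(p+1)/20$, so $r\geq20$.

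Fix $(t_0,x_0)$, and let $\cU$ be the field $U$ of Lemma \ref{lem:null} for $u^{(n)}$ with $A=T=1$. The constants below do not depend on $n$. They depend on $(t_0,x_0)$ and the data only through an upper bound for the mean of $1_{t<0}\beta^2$ over the image of $\Pi$. This bound is uniform in $(t_0,x_0)$ if $u_0,u_0',u_1$ are bounded. Define the almost surely finite random variable
$$
\cX:=\max\Big\{\sup_{s\in I}\Phi(\cU(s,\cdot)),\ \sup_{y\in I}\Phi(\cU(\cdot,y))\Big\}.
$$

\emph{Step 1. Rescaling.}
For $A\geq1$ put $T:=\ell^2A^{p-1}$ and $f_A(u):=A^{-p}f(Au)$. The function $f_A$ satisfies Assumption \ref{ass:p}$(p)$ with the same $K$. Its potential energy is $\Phi_A(v)=A^{-p-1}\Phi(Av)$. By \eqref{null}, the field $U(s,y)=A^{-1}\cU(s/T,y)$ solves \eqref{G} with $f_A$ in place of $f$, and with
$$
B=A^{-p}\,\beta\circ\Pi,\qquad|g|\le KA^{-(p+1)/2}\jb{AU}^{1+\lambda}.
$$
Let $\tau:=T\wedge\inf\{s:\Phi_A(U(s))\geq1\}$. After time $\tau$, set $B=g=0$ and continue $U$ by the unforced equation. Extend $\tW$ independently beyond $T$. By \eqref{flux}, the modified field satisfies $\Phi_A(U(s))\le1$ for all $s\geq0$. By \eqref{apriori},
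$$
\sup_s\|g(s)\|_r^2+\|B\|_{L_2([0,\infty)\times I)}^2\le N\ell^2A^{2\lambda-(p-1)} .
$$
On the other hand, $T^{\theta-1}\geq\ell^{-2}A^{(p-1)(\theta-1)}$. So \eqref{hyp} holds whenever
$$
A\geq A_0:=(N\ell^4)^{\frac1{(p-1)\theta-2\lambda}}\ \ge1 .
$$
Reflection about $x_0$ exchanges the two characteristic directions. The same construction therefore applies to the field $A^{-1}\cU(y,s/T)$, with its own filtration.

\emph{Step 2. Moments of $\cX$.}
Let $A\geq A_0$ and suppose that $(A/2)^{p+1}\le\cX<A^{p+1}$. For both fields of Step 1 we then have $\tau=T$, and the event $\Omega_*$ occurs. For at least one of them, $\sup_{s\le T}\Phi_A(U(s))\geq2^{-p-1}$. Theorem \ref{thm:key} gives
$$
\bP\big((A/2)^{p+1}\le\cX<A^{p+1}\big)\le N_kT^{-k}\le N_kA^{-(p-1)k}
$$
for every $k$. Summing over $A=2^iA_0$, $i\geq0$, we obtain $\|1+\cX\|_{L_k(\Omega)}\le N_kA_0^{p+1}$.

\emph{Step 3. The supremum.}
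Consider \eqref{null} with $A=T=1$. Its first term is bounded by $N\ell^2(1+\cX)$. The integrand $g$ of its second term, including the prefactor, satisfies $\sup_s\|g(s)\|_r\le N\ell(1+\cX)$. Since $r>2$, BDG and Kolmogorov's criterion apply as in Section \ref{sec:lin}. They give
$$
\Big\|\sup_{\cC(t_0,x_0)}|u^{(n)}|\Big\|_{L_k(\Omega)}\le N_k\ell^2A_0^{p+1}\le N_k(1+t_0)^\mu,\qquad\mu:=2+\frac{4(p+1)}{(p-1)\theta-2\lambda},
$$
uniformly in $n$. Lemma \ref{lem:loc} now provides the unique solution. Fatou's lemma gives the finiteness of its moments and the bound \eqref{poly}.
\end{proof}

\end{document}
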